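\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\R{{\mathbb R}}
\newcommand{\scal}[2]{\langle #1, #2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Determinants and moments of random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lata{\l}a--Nayar comparison between weak and strong moments of an arbitrary random vector. The supremum of a family of linear forms is bounded pointwise by a sum over a few of them, selected by maximizing a determinant. The comparison then follows, for all real $p\geq 2$ at once, from the triangle inequality. We also discuss tail estimates and $p$-summing norms.
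\end{abstract}

\maketitle

\section{Introduction}

Many questions in probability and convex geometry ask how large the supremum of a family of random variables can be, when each member of the family is under control. For linear forms in a random vector it is customary to phrase such questions in terms of moments.

Write $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ for a real random variable $\xi$. Given a random vector $X$ in $\R^n$ and a nonempty set $T\subset\R^n$, the \emph{strong} and \emph{weak} moments of order $p$ are
\[
M_p(X,T)=\Big\|\sup_{t\in T}|\scal{t}{X}|\Big\|_p,
\qquad
\sigma_p(X,T)=\sup_{t\in T}\|\scal{t}{X}\|_p .
\]
If $T$ is the unit ball of the dual of a normed space $(\R^n,\|\cdot\|)$, then $M_p(X,T)=(\E\|X\|^p)^{1/p}$. Clearly $\sigma_p\leq M_p$, and the interest lies in upper bounds for $M_p$. For log-concave vectors such bounds go back to Paouris \cite{Pa}, who treated the Euclidean norm; see the recent preprint \cite{Zh} for general norms.

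With no assumption on $X$, the ratio $M_p/\sigma_p$ may grow with the dimension. Lata{\l}a \cite{La} conjectured that its order is at most $\sqrt{(n+p)/p}$ and verified this for unconditional vectors. The conjecture was settled by Lata{\l}a and Nayar \cite{LN}, and the purpose of this note is to simplify the proof of their theorem.

\begin{thm}[Lata{\l}a--Nayar]
\label{thm:main}
Let $p\geq 2$, let $X$ be a random vector in $\R^n$ and let $T\subset\R^n$ be nonempty. Then
\begin{equation}
\label{eq:main}
M_p(X,T)\leq 2\sqrt{e}\,\sqrt{\frac{n+p}{p}}\ \sigma_p(X,T).
\end{equation}
In particular, every norm on $\R^n$ satisfies
\[
(\E\|X\|^p)^{1/p}\leq 2\sqrt{e}\,\sqrt{\frac{n+p}{p}}\ \sup_{\|t\|_*\leq 1}\|\scal{t}{X}\|_p .
\]
\end{thm}

\noindent Our proof rests on a fact that involves no probability: every finite set $T$ contains a set $S$ of at most $2\binom{n+m-1}{m}$ points such that
\begin{equation}
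\label{eq:point}
\max_{t\in T}\scal{t}{x}^{2m}\leq \sum_{s\in S}\scal{s}{x}^{2m}
\quad\mbox{ for all }x\in\R^n .
\end{equation}
To get \eqref{eq:main} one takes $m=\lfloor p/2\rfloor$, substitutes $x=X$ and applies the triangle inequality.

\begin{rem}
The only earlier proof we know is that of \cite{LN}. It discretizes $X$, restates the problem for matrices of rank $n$, and then proceeds in three stages: $p=2$ by means of the covariance matrix, even $p$ by means of Hadamard powers, and the remaining $p$ by a change of the law of $X$ and H\"older's inequality. Here the vector $X$ is never modified, no matrix reformulation is needed, and there is only one case. What we keep from \cite{LN} is the idea of passing to $m$th powers and counting monomials, which is also behind the Welch bound \cite{We}.
\end{rem}

\begin{rem}
The closest precedent for \eqref{eq:point} is the work of Barvinok. In \cite{Ba1} he applied John's theorem to tensor powers in order to approximate norms by polynomials. In \cite{Ba2} he combined it with the sparsification theorem of Batson, Spielman and Srivastava to approximate convex bodies by polytopes. A weighted form of \eqref{eq:point} is implicit in the proof of \cite[Lemma 3.1]{Ba2}, although the statement of that lemma retains only the maximum over the selected points. For our purpose it matters to retain the sum, since the maximum and a union bound would give the square of the desired constant.

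Lemma \ref{lem:select} below is also of a known kind. Sets with the property stated there are called volumetric spanners \cite{HK}. Small ones were obtained by maximizing a determinant in \cite{BMV}, and the method goes back to Kiefer and Wolfowitz \cite{KW}. Our contribution is the observation that such a selection proves Theorem \ref{thm:main} directly. None of these results is used without proof.
\end{rem}

The whole proof is contained in Section \ref{sec:proof}. Two further consequences of \eqref{eq:point} are given in Section \ref{sec:apl}, and Section \ref{sec:open} concerns the best constant in \eqref{eq:main}.

\section{Proof of the main result}
\label{sec:proof}

We begin with the selection of points.

\begin{lem}
\label{lem:select}
Let $(v_t)_{t\in T}$ be a finite family of vectors in $\R^N$. There is a set $S\subset T$ with $|S|\leq 2N$ such that
\[
\scal{v_t}{y}^2\leq\sum_{s\in S}\scal{v_s}{y}^2\quad\mbox{ for all }t\in T,\ y\in\R^N .
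\]
\end{lem}

\begin{proof}
Replacing $\R^N$ by the span of the family, and $y$ by its projection, we may assume that the $v_t$ span $\R^N$. Choose $S\subset T$ to maximize
\[
2^{-|S|}\det A,\qquad\mbox{where }A=\sum_{s\in S}v_sv_s^{\top}.
\]
The choice $S=T$ shows that the maximum is positive, so $A$ is positive definite. Put $\ell_t=\scal{A^{-1}v_t}{v_t}$, so that $\det(A\pm v_tv_t^{\top})=(1\pm\ell_t)\det A$.

Deleting a point $s\in S$ cannot improve $S$, so $2(1-\ell_s)\leq 1$, that is, $\ell_s\geq 1/2$. Hence
\[
|S|/2\leq\sum_{s\in S}\ell_s=\operatorname{tr}(A^{-1}A)=N .
\]
Adding a point $t\notin S$ cannot improve $S$ either, so $(1+\ell_t)/2\leq 1$, that is, $\ell_t\leq 1$. By the Cauchy--Schwarz inequality,
\[
\scal{v_t}{y}^2\leq \ell_t\scal{Ay}{y}\leq\scal{Ay}{y}=\sum_{s\in S}\scal{v_s}{y}^2 .
\]
For $t\in S$ the asserted inequality is trivial.
\end{proof}

From now on $N=\binom{n+m-1}{m}$ is the number of monomials $t^\alpha$ of degree $m$ in $n$ variables.

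\begin{prop}
\label{prop:point}
For every integer $m\geq 1$ and every finite nonempty $T\subset\R^n$, inequality \eqref{eq:point} holds with some $S\subset T$ of cardinality at most $2N$.
\end{prop}

\begin{proof}
Let $v_t=(t^\alpha)_{|\alpha|=m}\in\R^N$ and $y=\big(\binom{m}{\alpha}x^\alpha\big)_{|\alpha|=m}$. Then $\scal{v_t}{y}=\scal{t}{x}^m$ by the multinomial theorem, and Lemma \ref{lem:select} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The supremum of $|\scal{t}{X}|$ over $T$ equals the supremum over a countable dense subset, so by monotone convergence we may assume that $T$ is finite. Let $m=\lfloor p/2\rfloor$ and take $S$ from Proposition \ref{prop:point}. Since $p/(2m)\geq 1$, inequality \eqref{eq:point} and the triangle inequality in $L_{p/(2m)}$ give
\[
M_p(X,T)^{2m}
\leq\Big\|\sum_{s\in S}\scal{s}{X}^{2m}\Big\|_{p/(2m)}
\leq\sum_{s\in S}\|\scal{s}{X}\|_p^{2m}
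\leq 2N\,\sigma_p(X,T)^{2m}.
\]
It remains to bound the constant. We have $N\leq (n+m)^m/m!$ and $(m+1)^m/m!=\prod_{k=1}^m(1+1/k)^k\leq e^m$. As $m\leq p<2(m+1)$, it follows that
\begin{equation}
\label{eq:binom}
N^{1/m}\leq e\,\frac{n+m}{m+1}\leq 2e\,\frac{n+p}{p}.
\end{equation}
Thus $(2N)^{1/(2m)}\leq\sqrt{2}\,N^{1/(2m)}\leq 2\sqrt{e}\sqrt{(n+p)/p}$.
\end{proof}

\begin{rem}
The factor $2$ in $2N$ disappears if one uses weights, as in \cite{KW}. In the proof of Lemma \ref{lem:select}, maximize instead the determinant of $A=\sum_{s\in T} w_sv_sv_s^{\top}$ over probability vectors $w$. Comparison with $(w+\varepsilon\delta_t)/(1+\varepsilon)$ gives $1+\varepsilon\ell_t\leq(1+\varepsilon)^N$ for all $\varepsilon>0$. Hence $\ell_t\leq N$ and $\scal{v_t}{y}^2\leq N\sum_s w_s\scal{v_s}{y}^2$. The rest of the argument then yields $M_p\leq N^{1/(2m)}\sigma_p$, which is the finer bound reached in the course of the proof in \cite{LN}. By \eqref{eq:binom}, the number $2\sqrt e$ in \eqref{eq:main} may therefore be replaced by $\sqrt{2e}$.
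\end{rem}

\section{Applications}
\label{sec:apl}

\subsection*{Tail estimates}

Since \eqref{eq:point} holds pointwise, it can be used even when $X$ has no finite moments. With slightly different constants, the next bound also follows from the results of \cite{Ba2}.

\begin{cor}
For any random vector $X$ in $\R^n$, nonempty set $T\subset\R^n$, integer $m\geq1$ and $u>0$,
\[
\Pr\Big(\sup_{t\in T}|\scal{t}{X}|>(2N)^{1/(2m)}u\Big)\leq 2N\sup_{t\in T}\Pr\big(|\scal{t}{X}|>u\big).
\]
\end{cor}

\begin{proof}
As before we may assume that $T$ is finite. By \eqref{eq:point}, on the event on the left $|\scal{s}{X}|>u$ for at least one $s\in S$.
\end{proof}

\subsection*{$p$-summing norms}

For a finite dimensional real normed space $F$, let $\pi_p(F)$ be the least $\alpha$ such that
\[
\sum_j\|x_j\|^p\leq\alpha^p\sup_{\|t\|_*\leq1}\sum_j|\scal{t}{x_j}|^p
\]
for all finite sequences $(x_j)$ in $F$. It was noted in \cite{LN} that Theorem \ref{thm:main} bounds $\pi_p(F)$. Our argument also provides a Pietsch measure for this bound, namely an average of $2N$ point masses.

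\begin{cor}
Let $\dim F=n$ and let $m\geq 1$ be an integer. There are $s_1,\ldots,s_{2N}$ in the unit ball of $F^*$ such that for all $x\in F$ and $p\geq 2m$,
\[
\|x\|\leq(2N)^{1/(2m)}\Big(\frac{1}{2N}\sum_{i=1}^{2N}|\scal{s_i}{x}|^p\Big)^{1/p}.
\]
Consequently $\pi_p(F)\leq(2N)^{1/(2m)}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:point} to an increasing sequence of finite sets whose union is dense in the dual ball. Pad each selected set with zeros to a list of length $2N$, and pass to a convergent subsequence of these lists. The limit satisfies the stated inequality for $p=2m$, and the power mean on the right is nondecreasing in $p$. For the last claim, take $p$th powers and sum over $x=x_j$.
\end{proof}

\section{Open Questions}
\label{sec:open}

Let $U$ be uniformly distributed on the unit sphere of $\R^n$. Gordon \cite{Go} showed that $\pi_p(\ell_2^n)=\|U_1\|_p^{-1}$. This quantity is of order $\sqrt{(n+p)/p}$, so only the numerical factor in \eqref{eq:main} can be improved. The arXiv version of \cite{LN} ends with the question whether $\pi_p(F)\leq\pi_p(\ell_2^n)$ for every $n$-dimensional space $F$.

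For general $p$ the answer is negative. Let $u_1,u_2,u_3$ be unit vectors in the plane at mutual angles $2\pi/3$, and let $F$ be $\R^2$ with the norm $\|x\|=\max_i|\scal{u_i}{x}|$. Then $\|u_j\|=1$. The convex function $t\mapsto\sum_j|\scal{t}{u_j}|^3$ attains its maximum over the dual ball at the vertices $\pm u_i$, where it equals $5/4$. Since $\E|U_1|^3=4/(3\pi)$ for $n=2$, we get
\[
\pi_3(F)^3\geq\frac{12}{5}>\frac{3\pi}{4}=\pi_3(\ell_2^2)^3 .
\]
The example reflects a known phenomenon: when $p$ is not an even integer, a discrete measure may have smaller $p$-frame energy than the uniform one \cite{BGMPV}. We do not know whether $\pi_p(F)\leq\pi_p(\ell_2^n)$ holds for all even integers $p$.

\begin{thebibliography}{99}

\bibitem{Ba1} A.~Barvinok,
\textit{Approximating a norm by a polynomial},
in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. \textbf{1807}, 20--26, Springer, Berlin, 2003; arXiv:math/0105069.

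\bibitem{Ba2} A.~Barvinok,
\textit{Thrifty approximations of convex bodies by polytopes},
Int. Math. Res. Not. (2014), 4341--4356; arXiv:1206.3993.

\bibitem{BMV} A.~Bhaskara, S.~Mahabadi and A.~Vakilian,
\textit{Tight bounds for volumetric spanners and applications},
Advances in Neural Information Processing Systems \textbf{36} (2023).

\bibitem{BGMPV} D.~Bilyk, A.~Glazyrin, R.~Matzke, J.~Park and O.~Vlasiuk,
\textit{Optimal measures for $p$-frame energies on spheres},
Rev. Mat. Iberoam. \textbf{38} (2022), 1129--1160.

\bibitem{Go} Y.~Gordon,
\textit{On $p$-absolutely summing constants of Banach spaces},
Israel J. Math. \textbf{7} (1969), 151--163.

\bibitem{HK} E.~Hazan and Z.~Karnin,
\textit{Volumetric spanners: an efficient exploration basis for learning},
J. Mach. Learn. Res. \textbf{17} (2016).

\bibitem{KW} J.~Kiefer and J.~Wolfowitz,
\textit{The equivalence of two extremum problems},
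Canad. J. Math. \textbf{12} (1960), 363--366.

\bibitem{La} R.~Lata{\l}a,
\textit{On ${\mathcal Z}_p$-norms of random vectors},
Zap. Nauchn. Sem. POMI \textbf{457} (2017), 211--225; arXiv:1711.02214.

\bibitem{LN} R.~Lata{\l}a and P.~Nayar,
\textit{Hadamard products and moments of random vectors},
Adv. Math. \textbf{375} (2020), 107414; arXiv:1907.09812.

\bibitem{Pa} G.~Paouris,
\textit{Concentration of mass on convex bodies},
Geom. Funct. Anal. \textbf{16} (2006), 1021--1049.

\bibitem{We} L.~Welch,
\textit{Lower bounds on the maximum cross correlation of signals},
IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\bibitem{Zh} H.~Zhang,
\textit{Weak and strong moments of log-concave measures},
preprint (2026), arXiv:2611.18867.

\end{thebibliography}

\end{document}
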